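\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lm}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Df}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Wc}{\mathcal{W}}
\DeclareMathOperator{\Aut}{Aut}

\title{On the scarcity of finite quotient hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Le and Lowen recently proved that only an exponentially small proportion of the hyperfields on a finite abelian group are homomorphic images of skew fields. Their proof depends on a theorem of Turnwald, and through it on Ramsey theory and character sums. We give a short, self-contained proof in which the pigeonhole principle takes the place of that theorem.
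\end{abstract}

\maketitle

\section{Introduction and summary of results}\label{sec:intro}

A hyperfield is an analogue of a field in which the sum of two elements is a set of elements. The notion comes from Krasner's work on valued fields, and it now supplies coefficients for the matroid theory of Baker and Bowler \cite{BB}.

The quotient of a field by a multiplicative subgroup is a hyperfield, and Krasner \cite{Krasner} asked whether there are any others. Massouros \cite{Massouros} showed that there are. Baker and Jin \cite{BJ} conjectured that quotients form a vanishing proportion of the hyperfields of a given large order; see \cite{Linzi} for data in small orders. Hobby \cite{Hobby} settled the case of even order. Le and Lowen then proved the whole conjecture in the following strong form, and the purpose of this paper is to give a simpler proof of their theorem.

\begin{Thm}[{\cite[Theorem 1.2]{LL}}]\label{thm:main}
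Let $G$ be an abelian group of order $n$ and let $\epsilon\in G$ satisfy $\epsilon^2=1$. Write $\mathcal{H}(G,\epsilon)$ for the set of isomorphism classes of hyperfields with multiplicative group $G$ and $-1=\epsilon$, and $\mathcal{I}(G,\epsilon)$ for the classes consisting of homomorphic images of skew fields. Then, uniformly in $(G,\epsilon)$,
\[
\frac{\#\mathcal{I}(G,\epsilon)}{\#\mathcal{H}(G,\epsilon)}\leq e^{-\Omega(n)}.
\]
\end{Thm}

\begin{Cor}[The Baker--Jin conjecture]\label{cor:BJ}
Among the isomorphism classes of hyperfields of order $m$, the proportion that are quotients of skew fields tends to $0$ as $m\to\infty$.
\end{Cor}

The bound we obtain is $2^{-n/6+o(n)}$. The constant $1/6$ can also be extracted from the argument in \cite{LL}, and we observe in Section~\ref{sec:beyond} that it is best possible.

The difficulty in Theorem~\ref{thm:main} is to control all skew fields at once. Following Baker--Jin and Hobby, Le and Lowen do this with a theorem of Turnwald \cite{Turnwald}, proved earlier for infinite fields by Bergelson and Shapiro \cite{BS}: if $\Gamma$ has index $n$ in the multiplicative group of a skew field $\F$ and $\#\F^\times>n^4$, then $\Gamma-\Gamma=\F$. The standard proofs of this result use Ramsey theory when $\F$ is infinite and character sums when $\F$ is finite.

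Our starting point is that much less is needed. It is enough for $\Gamma-\Gamma$ to meet \emph{most} cosets of $\Gamma$, and we can afford to exclude all fields up to a size $2^{o(n)}$. This weaker statement, Proposition~\ref{prop:most}, follows from a short averaging argument which treats finite and infinite skew fields alike. As a result, the only outside facts we use are that a finite skew field is a field, is determined by its order, and has a cyclic multiplicative group. Even these can be avoided (Remark~\ref{rmk:wedderburn}).

The remaining ingredients are due to earlier authors, and we prove what we need of them. Hyperfields are encoded by the \emph{hexagons} of Baker and Lorscheid \cite{BL}, which correspond to Hobby's \emph{blocks}. The random model, condition $(\star)$ below, its probability estimate and the treatment of small fields are taken from \cite{LL}. We bypass the general associativity criterion of \cite{LL} by using Hobby's observation that addition is associative when triple sums contain every nonzero element.

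\subsection*{Overview of the paper}
Section~\ref{sec:hexagons} describes hyperfields in terms of hexagons, and Section~\ref{sec:lottery} shows that most sets of hexagons define hyperfields. The new argument is in Section~\ref{sec:pigeonhole}. A single union bound finishes the proof in Section~\ref{sec:results}. Section~\ref{sec:beyond} contains three remarks which the proof does not use.

\section{Hyperfields and hexagons}\label{sec:hexagons}

Fix $G$, $n$ and $\epsilon$ as in Theorem~\ref{thm:main}. We write $G$ multiplicatively and adjoin to it an absorbing element $0$.

\begin{Df}\label{df:hyperfield}
A \emph{hyperfield} on $(G,\epsilon)$ is the set $\Hb=G\sqcup\{0\}$ together with a nonempty subset $a\boxplus b\subseteq\Hb$ for each $a,b\in\Hb$. We extend $\boxplus$ to subsets by taking unions, and require for all $a,b,c\in\Hb$ that
\begin{enumerate}[(I)]
\item $\boxplus$ is commutative and associative, and $a\boxplus0=\{a\}$;
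\item $0\in a\boxplus b$ if and only if $b=\epsilon a$;
\item $a(b\boxplus c)=ab\boxplus ac$.
\end{enumerate}
We call $\Hb$ a \emph{homomorphic image} of a skew field $\F$ if there is a surjective group homomorphism $\phi\colon\F^\times\to G$ which, with $\phi(0)=0$, satisfies $\phi(x+y)\in\phi(x)\boxplus\phi(y)$ for all $x,y\in\F$.
\end{Df}

\begin{Df}
A \emph{hexagon} is an orbit of $G^3$ under permutations of the entries and simultaneous multiplication by elements of $G$. We write $[a,b,c]$ for the hexagon containing $(a,b,c)$, and $M$ for the number of hexagons. The \emph{nullset} of a hyperfield is the set of hexagons $[a,b,c]$ with $0\in a\boxplus b\boxplus c$. It is well defined by (I) and (III).
\end{Df}

\begin{Rmk}\label{rmk:six}
A hexagon contains at most six triples with a given first entry, because the permutation then determines the multiplier.
\end{Rmk}

If $\Hb$ has nullset $\Nc$, then (II) gives
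\begin{equation}\label{eq:sum}
c\in a\boxplus b\iff[a,b,\epsilon c]\in\Nc\qquad(a,b,c\in G).
\end{equation}
Hence a hyperfield on $(G,\epsilon)$ is determined by its nullset. If $\phi$ is as in Definition~\ref{df:hyperfield}, then $0\in1\boxplus\phi(-1)$, so $\phi(-1)=\epsilon$. It now follows from \eqref{eq:sum} that
\begin{equation}\label{eq:image}
x+y+z=0\implies[\phi(x),\phi(y),\phi(z)]\in\Nc\qquad(x,y,z\in\F^\times).
\end{equation}

\begin{Prop}\label{prop:star}
A set $\Nc$ of hexagons is the nullset of a hyperfield on $(G,\epsilon)$ provided that
\begin{equation}\tag{$\star$}
\text{for all $a,b,c,d\in G$, some $t\in G$ satisfies $[a,b,t]\in\Nc$ and $[c,d,t]\in\Nc$.}
\end{equation}
\end{Prop}
\begin{proof}
Define $\boxplus$ by \eqref{eq:sum}, by (II), and by $a\boxplus0=0\boxplus a=\{a\}$. Sums are nonempty by $(\star)$. Commutativity and (III) follow from the symmetries of a hexagon, and associativity is clear when a term is $0$.

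Let $a,b,c\in G$. For any $d\in G$, choose $t$ with $[a,b,t],[\epsilon c,d,t]\in\Nc$. Then $\epsilon t\in a\boxplus b$ and $d\in\epsilon t\boxplus c$. So $(a\boxplus b)\boxplus c$ contains all of $G$. It contains $0$ exactly when $\epsilon c\in a\boxplus b$, that is, when $[a,b,c]\in\Nc$. This description is symmetric in $a,b,c$, so $\boxplus$ is associative, and its nullset is $\Nc$.
\end{proof}

\section{The hyperfield lottery}\label{sec:lottery}

In the \emph{hyperfield lottery} of Le and Lowen, each hexagon is placed in $\Nc$ independently with probability $1/2$. We use it to bound the denominator in Theorem~\ref{thm:main}.

\begin{Prop}\label{prop:many}
For $n$ sufficiently large, at least half of the $2^M$ sets of hexagons satisfy $(\star)$, and
\[
\#\mathcal{H}(G,\epsilon)\geq2^{M-1}\,n^{-\log_2n}.
\]
\end{Prop}
\begin{proof}
Fix $a,b,c,d\in G$ and put $P_t=\{[a,b,t],[c,d,t]\}$ for $t\in G$. By Remark~\ref{rmk:six}, a hexagon lies in $P_u$ for at most $12$ values of $u$, so each $P_t$ meets $P_u$ for at most $24$ values of $u$. We can therefore greedily choose at least $n/24$ pairwise disjoint sets $P_t$. For these, the events $P_t\subseteq\Nc$ are independent and have probability at least $1/4$. Summing over $a,b,c,d$, we see that $(\star)$ fails with probability at most $n^4(3/4)^{n/24}$, which is below $1/2$ for large $n$.

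Proposition~\ref{prop:star} now gives at least $2^{M-1}$ hyperfields on $(G,\epsilon)$, and an isomorphism class contains at most $\#\Aut G$ of them. Since each new generator at least doubles a subgroup, $G$ is generated by at most $\log_2n$ elements. Hence $\#\Aut G\leq n^{\log_2n}$.
\end{proof}

\section{A pigeonhole argument in skew fields}\label{sec:pigeonhole}

In this section $\F$ is any skew field and $\phi\colon\F^\times\to G$ is a surjective group homomorphism, extended by $\phi(0)=0$. We think of $\phi$ as a coloring of $\F$ with $n+1$ colors. The following lemma says that a finite set can be translated so that a \emph{prescribed} color gets its fair share.

\begin{Lm}\label{lm:translate}
Let $g\in G$, and let $X\subseteq\F$ be finite with $\#X>n+1$. Then there is $t\in\F$ such that $\phi(x+t)=g$ for at least $\#X/(n+1)$ elements $x\in X$.
\end{Lm}
\begin{proof}
For each $h\in G$, fix $c_h\in\F^\times$ with $\phi(c_h)=hg^{-1}$. Choose elements $x_h\in X$ independently and uniformly at random, and put
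\[
z=\sum_{h\in G}c_hx_h.
\]
Some $j\in G\sqcup\{0\}$ occurs as $\phi(z)$ with probability at least $1/(n+1)$. Once all but one of the $x_h$ are fixed, at most one value of the last gives $z=0$. So $z=0$ has probability at most $1/\#X<1/(n+1)$, and therefore $j\in G$.

By averaging, we can fix the $x_h$ with $h\neq j$ so that $\phi(z)=j$ for at least $\#X/(n+1)$ values of $x_j$. Now $z=c_j(x_j+t)$, where $t=c_j^{-1}\sum_{h\neq j}c_hx_h$ is fixed. Since $\phi(c_j)=jg^{-1}$, each of these values satisfies $\phi(x_j+t)=g$.
\end{proof}

Repeated use of the lemma gives our substitute for Turnwald's theorem.

\begin{Prop}\label{prop:most}
Let $k\geq1$ be an integer, and suppose that $\F$ has more than $(n+1)^k$ elements (possibly infinitely many). Then the set
\[
S_\phi=\{\phi(\gamma-1)\mid\gamma\in\ker\phi,\ \gamma\neq1\}\subseteq G
\]
has at least $n^{1-1/k}$ elements.
\end{Prop}
\begin{proof}
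Let $(g_1,\dots,g_k)\in G^k$. Start from a finite set $X_0\subseteq\F$ with $\#X_0>(n+1)^k$ and apply Lemma~\ref{lm:translate} to $g_1,\dots,g_k$ in turn. This gives sets $X_0\supseteq X_1\supseteq\dots\supseteq X_k$ and elements $t_1,\dots,t_k\in\F$ such that, for $1\leq i\leq k$,
\[
\#X_i>(n+1)^{k-i}\qquad\text{and}\qquad\phi(x+t_i)=g_i\quad\text{for all }x\in X_i.
\]
Take distinct $x,y\in X_k$ and put $d=\phi(y-x)\in G$. For each $i$, the element $\gamma_i=(x+t_i)^{-1}(y+t_i)$ lies in $\ker\phi$, and $\gamma_i-1=(x+t_i)^{-1}(y-x)\neq0$. Hence $g_i^{-1}d\in S_\phi$.

Thus every element of $G^k$ has the form $(ds_1^{-1},\dots,ds_k^{-1})$ with $d\in G$ and $s_1,\dots,s_k\in S_\phi$. It follows that $n^k\leq n\cdot(\#S_\phi)^k$.
\end{proof}

\section{Proofs of results}\label{sec:results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large, and put $k=\lceil\sqrt n\,\rceil$ and $r=\lfloor\sqrt n\ln n\rfloor$. Let $\Wc$ consist of the following sets of hexagons.
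\begin{enumerate}[(A)]
\item The sets $\{[1,\epsilon,s]\mid s\in S\}$, where $S\subseteq G$ omits at most $r$ elements. There are at most $(n+1)^r$ of these.
\item The sets $\{[1,\phi(x),\phi(-1-x)]\mid x\in\F\setminus\{0,-1\}\}$, where $\F$ is a skew field with at most $(n+1)^k$ elements and $\phi\colon\F^\times\to G$ is a surjective homomorphism. There are at most $n(n+1)^k$ of these, since $\F$ is determined up to isomorphism by its order and $\F^\times$ is cyclic.
\end{enumerate}
The last entry in (A) takes at least $n-r$ values, and the middle entry in (B) takes at least $n-1$ values. By Remark~\ref{rmk:six}, every member of $\Wc$ has at least $(n-r)/6$ hexagons.

Suppose that a hyperfield on $(G,\epsilon)$ is the image of a skew field $\F$ under $\phi$. We claim that its nullset $\Nc$ contains a member of $\Wc$. If $\#\F\leq(n+1)^k$, then $\Nc$ contains a set of type (B), by \eqref{eq:image}. Otherwise, Proposition~\ref{prop:most} gives
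\[
n-\#S_\phi\leq n\bigl(1-e^{-(\ln n)/k}\bigr)\leq\frac{n\ln n}{k}\leq\sqrt n\ln n.
\]
Applying \eqref{eq:image} to $1+(-\gamma)+(\gamma-1)=0$ shows that $[1,\epsilon,s]\in\Nc$ for all $s\in S_\phi$. So $\Nc$ contains a set of type (A), and the claim holds.

A hyperfield is determined by its nullset, so the claim gives $\#\mathcal{I}(G,\epsilon)\leq\#\Wc\cdot2^{M-(n-r)/6}$. By Proposition~\ref{prop:many},
\[
\frac{\#\mathcal{I}(G,\epsilon)}{\#\mathcal{H}(G,\epsilon)}
\leq2n^{\log_2n}\bigl((n+1)^r+n(n+1)^k\bigr)\,2^{-(n-r)/6}
=2^{-n/6+O(\sqrt n\,(\ln n)^2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BJ}]
A quotient of a skew field is its homomorphic image under the quotient map. The isomorphism classes of hyperfields of order $m$ are partitioned into the sets $\mathcal{H}(G,\epsilon)$, one for each isomorphism class of pairs $(G,\epsilon)$ with $\#G=m-1$. Theorem~\ref{thm:main} gives the same bound on every part, so that bound holds for their union.
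\end{proof}

\section{Beyond the main theorem}\label{sec:beyond}

\begin{Rmk}[The constant $1/6$ is optimal]
Let $G=\F_q^\times$ and $\epsilon=-1$, and let $W$ be the nullset of the field $\F_q$. Up to scaling, $a+b+c=0$ has $n-1$ solutions in $G^3$. Those fixed by a transposition have two equal entries, and those fixed by a $3$-cycle have the form $(1,\omega,\omega^2)$ with $\omega^3=1$. There are $O(1)$ of each kind, so $\#W=n/6+O(1)$.

The map $\Nc\mapsto\Nc\cup W$ preserves $(\star)$ and is at most $2^{\#W}$-to-one. For large $q$, there are therefore at least $2^{M-1-\#W}$ hyperfields whose nullset contains $W$. Each is a homomorphic image of $\F_q$ under the identity map. Since $\#\Aut G\leq n^{\log_2n}$ and $\#\mathcal{H}(G,\epsilon)\leq2^M$, the ratio in Theorem~\ref{thm:main} is at least $2^{-n/6-o(n)}$ for these pairs $(G,\epsilon)$.
\end{Rmk}

\begin{Rmk}[Avoiding the theory of finite fields]\label{rmk:wedderburn}
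A skew field of order $q=p^d$ is determined by the $d^2$ products of the elements of a basis over its prime field. A homomorphism from its multiplicative group to $G$ is determined by the images of at most $\log_2q$ generators. With $Q=(n+1)^k$, there are thus at most $Q^{1+(\log_2Q)^2}n^{\log_2Q}$ sets of type (B). If we take $k=\lceil n^{1/4}\rceil$ and $r=\lfloor n^{3/4}\ln n\rfloor$, this cruder count still gives $\#\Wc=2^{o(n)}$ and the bound $2^{-n/6+o(n)}$.
\end{Rmk}

\begin{Rmk}[Infinite skew fields]
Section~\ref{sec:pigeonhole} never uses the commutativity of $G$, so it also reproves the infinite case of the theorem of Bergelson--Shapiro and Turnwald. Let $\F$ be infinite and let $\Gamma$ have finite index in $\F^\times$. After passing to its normal core, we may assume that $\Gamma$ is the kernel of a surjection $\phi$ onto a finite group $G$. Letting $k\to\infty$ in Proposition~\ref{prop:most} gives $S_\phi=G$. Every element of $\F^\times$ is then of the form $\delta(\gamma-1)$ with $\gamma,\delta\in\Gamma$, and so $\Gamma-\Gamma=\F$.
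\end{Rmk}

\end{document}
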